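\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remark}[thm]{REMARK}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MM}{\mathbb M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{The kernel of magnetic Dirac operators on $\S^d$, $\R^d$ and closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

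\begin{abstract}
Erd\H os and Solovej computed the Dirac spectrum on $\S^3$ for magnetic
fields parallel to the Hopf fibers and deduced that the kernel can have any
dimension. We extend the computation to all odd spheres, and we show that the
conclusion needs no symmetry at all. On every closed Riemannian $Spin^c$
manifold of dimension $d\ge3$, with the metric held fixed, the dimension of the
kernel and the multiplicities of finitely many other eigenvalues can be
prescribed by a magnetic potential supported in any given ball. The only
restrictions are the index and the symmetry of the spectrum in even dimensions.
Total multiplicity $k$ is obtained with $\int|B|^{d/2}=O(k)$, which is the
optimal order.
\end{abstract}

\section{Introduction}

The first magnetic field on $\R^3$ for which the operator
$\sigma\cdot(-i\nabla-{\bf A})$ has a square integrable zero mode was found by
Loss and Yau \cite{LY}, in their work on the stability of matter. Degenerate
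zero modes appeared in \cite{AMN}. Erd\H os and Solovej \cite{ES} explained
these examples by means of the Hopf map. For every field on $\S^3$ pulled back
from $\S^2$ they expressed the spectrum through Dirac operators on $\S^2$. For
half-integer flux they found the exact dimension of the kernel. It followed that
every dimension occurs, on $\S^3$ and on $\R^3$.

Elton \cite{E1} then showed that on $\R^3$ every dimension occurs for a
potential supported in a given open set. Strong Erd\H os--Solovej fields are
studied in \cite{E2}, and fields concentrated near links in \cite{PSS}. Dunne
and Min \cite{DM} carried the Loss--Yau example to all odd dimensions. Lower
bounds on fields with zero modes are given in \cite{BE,FL,WZ}.

These constructions take place in the conformal class of the round sphere. On a
general manifold, eigenvalues have mostly been produced by changing the metric.
In this way B\"ar \cite{B} obtained harmonic spinors in dimensions $3$ mod $4$,
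and Dahl \cite{Da} prescribed finitely many simple non-zero eigenvalues. For a
fixed metric, Anghel \cite{An} and Maier \cite{Ma} showed in low dimensions that
a generic connection has the smallest kernel allowed by the index.

In this paper we determine which kernel dimensions a magnetic field can produce
on an arbitrary closed Riemannian $Spin^c$ manifold of dimension $d\ge3$. The
answer is all those compatible with the index. More generally, given a Dirac
operator $\D$, a finite set $\Lambda\subset\R$ and multiplicities $\mu(\lambda)$,
we construct a one-form $\alpha$, supported in a given open set, such that
$$
 \dim\Ker(\D-\sigma(\alpha)-\lambda)=\mu(\lambda),\qquad\lambda\in\Lambda .
$$
For odd $d$ there is no condition on $\mu$. For even $d$ we only ask that it
respect the index and the symmetry of the spectrum. The integral
$\int|d\alpha|^{d/2}$ grows linearly in the total multiplicity, and no slower
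growth is possible. Thus the conclusion of \cite{ES} holds in every geometry,
in every dimension from three on, and at several energies at once. It is false
in dimension two.

Sect.~\ref{sec:spin} fixes notation. In Sect.~\ref{sec:hopf} we extend the
spectral formula of \cite{ES} to $\S^{2n+1}$ (Theorem~\ref{thm:hopf}). In
Sect.~\ref{sec:osc} we show that rapidly oscillating magnetic potentials imitate
matrix potentials. These two tools are used in Sect.~\ref{sec:one} to build, in
each dimension, a compactly supported field with the smallest non-trivial kernel.
Sect.~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and its
version for $\R^d$. For the proof we place small copies of this field on a line,
chosen so that their zero modes do not interact to leading order. A weak
additional field then controls the whole interaction matrix.

Gluing concentrated solutions up to a finite dimensional equation is a method
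familiar from Taubes \cite{Tau}. The idea of obtaining exact multiplicities from
a stable matrix model is due to Colin de Verdi\`ere \cite{CdV}.

\section{$Spin^c$ bundles and Dirac operators}\label{sec:spin}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge3$,
with a $Spin^c$ spinor bundle $\Psi$ and a $Spin^c$ connection $\nabla$. As in
\cite{ES} the Clifford multiplication $\sigma$ is Hermitian,
$\sigma(v)^2=|v|^2$. We identify vectors with one-forms, and we write
$\sigma_j=\sigma(e^j)$ in an orthonormal frame. Inner products are antilinear in
the first variable. For a smooth real one-form $\alpha$ we put
$$
 \D=-i\sum_j\sigma_j\nabla_{e_j},\qquad \D_\alpha=\D-\sigma(\alpha),\qquad
 \E(\alpha)=\int\big(|\alpha|^d+|d\alpha|^{d/2}\big).
$$
The magnetic two-form of a connection is $i$ times the normalized trace of its
curvature. Passing from $\D$ to $\D_\alpha$ adds $d\alpha$ to it. On $\S^d$ and
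$\R^d$ it determines the operator up to gauge equivalence. On these two spaces
$\D$ is the non-magnetic operator unless we say otherwise, and kernels on $\R^d$
are taken in $L^2$.

If $d$ is even, then $\Psi=\Psi^+\oplus\Psi^-$ and $\D_\alpha$ is odd, with
blocks $\D_\alpha^\pm$ from $\Psi^\pm$ to $\Psi^\mp$. We label the two halves so
that $r:=\mathrm{ind}\,\D^+\ge0$. The spectrum of $\D_\alpha$ is symmetric, and
\begin{equation}\label{eq:index}
 \dim\Ker\D_\alpha=2\dim\Ker\D^+_\alpha-r\in\{r,r+2,r+4,\dots\}.
\end{equation}
If $d$ is odd we set $\Psi^\pm=\Psi$, $\D^\pm_\alpha=\D_\alpha$ and $r=0$.

\begin{defi}[Matrix potential]
A {\it matrix potential} is a smooth Hermitian endomorphism $V$ of $\Psi$, which
is required to be odd if $d$ is even. In that case it is determined by its block
$\Psi^+\to\Psi^-$. This block is arbitrary and is also denoted by $V$.
\end{defi}

The fundamental solutions of $\D$ and $-\Delta$ on $\R^d$ are
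$$
 G_0(x)=\frac{i\,\sigma(x)}{|\S^{d-1}|\,|x|^{d}},\qquad
 \Gamma(x)=\frac{|x|^{2-d}}{(d-2)|\S^{d-1}|}.
$$
We use the same letters for the convolution operators. If $f\in L^2$ has compact
support, then $G_0f$ is the unique $L^2$ solution of $\D\psi=f$. We also need
two standard facts.
\begin{description}
\item{(F1)} If $V$ is a smooth endomorphism, a non-trivial solution of
$(\D+V)\xi=0$ has a nowhere dense zero set \cite{Ar}.
\item{(F2)} Inverses and generalized inverses of $\D+V$ are classical
pseudodifferential operators with principal symbol $\sigma(\xi)^{-1}$. In
coordinates that are orthonormal at the origin, such an operator has the kernel
$G_0(x-y)+o(|x-y|^{1-d})$ as $x,y\to0$. A classical operator with principal
symbol $|\xi|^{-2}$ has the kernel $\Gamma(x-y)+o(|x-y|^{2-d})$. See
\cite[Ch.~7]{Tay}.
\end{description}

\begin{prop}[Stereographic projection]\label{prop:conf}
Identify $\S^d\setminus\{p_\infty\}$ with $(\R^d,\Omega^2dx^2)$, where
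$\Omega=2/(1+|x|^2)$, and let $V$ be a matrix potential on $\S^d$. Then
$\xi\mapsto\Omega^{(d-1)/2}\xi$ is an isomorphism from $\Ker(\D+V)$ on $\S^d$ to
$\Ker(\D+\Omega V)$ on $\R^d$. In particular, it identifies the kernels of
$\D_\alpha$ on the two spaces.
\end{prop}
\begin{proof}
We argue as in \cite[Theorem 8.7]{ES}. By \cite{H},
$\D_{\S^d}=\Omega^{-(d+1)/2}\D_{\R^d}\Omega^{(d-1)/2}$ and
$\sigma_{\S^d}=\Omega^{-1}\sigma_{\R^d}$. A smooth $\xi$ gives a spinor
$\psi=O(|x|^{1-d})$, which is in $L^2$. Conversely, $\psi\in L^2(\R^d)$ gives
$\int_{\S^d}|\xi|^2=\int\Omega|\psi|^2<\infty$. Cutoff functions at $p_\infty$
can have arbitrarily small gradient in $L^2$. So the equation holds weakly
across $p_\infty$, and $\xi$ is smooth.
\end{proof}

\section{The Hopf map in odd dimensions}\label{sec:hopf}

Let $d=2n+1$ and let $\phi:\S^d\to\CP^n$ be the Hopf map, a Riemannian
submersion for the Fubini--Study metric. Let $e_0$ generate $z\mapsto e^{it}z$
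and let $\nu$ be the dual one-form. Then $d\nu=2\phi^*\omega$, where $\omega$ is
the K\"ahler form and $\int_{\CP^1}\omega=\pi$.

Let $\beta$ be any closed real $(1,1)$-form on $\CP^n$ and write
$$
 \Phi=\frac1{2\pi}\int_{\CP^1}\beta,\qquad \beta=2\Phi\omega+d\gamma .
$$
On forms with values in $\mathcal O(j)$ put $\db_j=\db-i\gamma^{0,1}\wedge$.
Let $\Sigma_q(j)$ be the list, with multiplicities, of those $\lambda>0$ for
which $\lambda^2$ is an eigenvalue of $2\db_j^*\db_j$ on $(0,q)$-forms. The two
choices of Clifford multiplication on $\S^d$ give Dirac operators of opposite
sign. We use the one specified in the proof.

\begin{thm}[Spectrum on $\S^{2n+1}$]\label{thm:hopf}
The spectrum of the Dirac operator on $\S^d$ with magnetic two-form
$\phi^*\beta$, counted with multiplicity, consists of
\begin{description}
\item{(i)} the numbers $\Phi-l-\frac d2$ and $(-1)^n(\Phi+l+\frac d2)$, for
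$l=0,1,\dots$, each taken $\binom{l+n}{n}$ times;
\item{(ii)} the numbers $-\frac12(-1)^q\pm\sqrt{\lambda^2+(\Phi-j-n+q)^2}$, for
$j\in\Z$, $0\le q<n$ and $\lambda\in\Sigma_q(j)$.
\end{description}
If $\Phi\in\Z+\frac12$, the kernel has dimension $\binom{|\Phi|-1/2}{n}$. The
same holds on $\R^d$ for the stereographic image of the field.
\end{thm}

\begin{remark}
For $n=1$ every two-form has type $(1,1)$. Putting $\Phi=m+c$ and $j=m-k-1$ we
recover the formulas of \cite[Theorems 8.1, 8.5 and 8.7]{ES}. The decomposition
below is known on circle bundles without a field \cite{AB}, and with a potential
that is a constant multiple of $\nu$ \cite{Sa}. The point here is that it
survives for every $\beta$.
\end{remark}

\begin{proof}
Take $\Psi=\phi^*\bigwedge^{0,*}$. Horizontal forms act by the Clifford
multiplication of $\CP^n$, and $\sigma(\nu)=-(-1)^q$ in degree $q$. Let
$e_1,\dots,e_{2n}$ be the horizontal lift of an orthonormal frame with
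$\omega=\sum_a e^{2a-1}\wedge e^{2a}$. Then $\sigma_{2a-1}\sigma_{2a}=i$ in degree
$0$, and $\sigma(\omega):=\sum_a\sigma_{2a-1}\sigma_{2a}=i(n-2q)$ in degree $q$.

Let $\widehat\nabla$ be the pulled back connection. We have $[e_0,e_a]=0$ and
$(e_b,\nabla_{e_a}e_0)=\omega_{ab}$. The traceless part of a $Spin^c$ connection
is $\frac14\sum(e_a,\nabla e_b)\sigma_a\sigma_b$. Therefore
$$
 \nabla_{e_0}=\widehat\nabla_{e_0}-\tfrac12\sigma(\omega),\qquad
 \nabla_{e_a}=\widehat\nabla_{e_a}+\tfrac12\sum_b\omega_{ab}\sigma_b\sigma(\nu)
$$
is a $Spin^c$ connection. Its Dirac operator is
$$
 -i\sum_{a\ge1}\sigma_a\widehat\nabla_{e_a}
 +\sigma(\nu)\big(-i\widehat\nabla_{e_0}+\tfrac n2-q\big).
$$
Its magnetic two-form is the pull back of half that of the anticanonical bundle
$\mathcal O(n+1)$, which gives $(n+1)\phi^*\omega$. To obtain the field
$\phi^*\beta$ we subtract $\sigma(\alpha)$ with
$\alpha=(\Phi-\frac{n+1}2)\nu+\phi^*\gamma$.

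The eigenspace $-i\widehat\nabla_{e_0}=j$ consists of the forms with values in
$\mathcal O(j)$. On it our operator equals
$$
 \sqrt2(\db_j+\db_j^*)+(-1)^q(\kappa_j+q),\qquad \kappa_j=\Phi-j-\tfrac d2 .
$$
Since $d\gamma$ has type $(1,1)$ and $H^{0,1}(\CP^n)=0$, we can write
$\gamma^{0,1}=\db f$. Thus $\db_j=e^{if}\db e^{-if}$, and its harmonic forms are
isomorphic to $H^q(\CP^n,\mathcal O(j))$. This space has dimension
$\binom{l+n}n$ if $(q,j)=(0,l)$ or $(n,-n-1-l)$ with $l\ge0$, and it vanishes
otherwise. This gives (i).

By Hodge theory, the complement of the harmonic forms is an orthogonal sum of
planes spanned by $u$ and $\db_ju$, where $u$ has degree $q$ and
$2\db_j^*\db_ju=\lambda^2u$ with $\lambda>0$. On such a plane the matrix is
$$
 \begin{pmatrix}(-1)^q(\kappa_j+q)&\lambda\\
 \lambda&-(-1)^q(\kappa_j+q+1)\end{pmatrix},
$$
which gives (ii). If $\Phi\in\Z+\frac12$, the square root in (ii) exceeds
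$\frac12$. So only (i), with $l=|\Phi|-\frac d2$, contributes to the kernel. The
last statement follows from Prop.~\ref{prop:conf}.
\end{proof}

\section{Oscillating magnetic potentials}\label{sec:osc}

The next lemma uses the classical averaging principle that fast oscillations
generate commutators.

\begin{lm}[Magnetic approximation of matrix potentials]\label{lm:osc}
Let $U\subset M$ be a coordinate domain. Let $V$ be a matrix potential that
depends smoothly on a parameter in a closed disc and is supported in a fixed
compact subset of $U$. For every $\eta>0$ there are smooth families of real
one-forms $\alpha$ and of automorphisms $g$ of $\Psi$ preserving $\Psi^\pm$,
with $\alpha$ and $g-1$ compactly supported in $U$, such that
$$
 \|g-1\|_\infty+\|\D_\alpha\, g-(\D+V)\|_{H^1\to L^2}<\eta
$$
for all values of the parameter.
\end{lm}
\begin{proof}
Call a family {\it approximable} if the conclusion holds for it. Suppose that
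$V_N$ are approximable, that $g_N$ are automorphisms of the stated kind with
$g_N\to1$ uniformly, and that $(\D+V_N)g_N\to\D+V$ in norm. Then $V$ is
approximable. Indeed, we first fix $N$ and then approximate $V_N$, using that
$g_N$ is bounded on $H^1$.

For odd $p$ the monomials $i^{(p-1)/2}\sigma_{a_1}\cdots\sigma_{a_p}$ with
$a_1<\dots<a_p$ are Hermitian, and together they form a real basis for the
values of matrix potentials. We use induction on the highest degree $p$ that
occurs in $V$. For $p=1$ there is nothing to prove.

Let $p\ge3$. A $p$-form on $U$ is a finite sum of terms
$h\,e^1\wedge\dots\wedge e^p$, where in each term the $e^a$ are orthonormal and
$e^1=df/|df|$ for a coordinate function $f$. If the cutoff $\chi$ equals $1$ on
the support of $h$, then $h=(\chi+h/4)^2-(\chi-h/4)^2$. The part of $V$ of
degree $p$ is therefore a finite sum of terms
$$
 -i a^2|df|^{-1}\sigma_1XY,\qquad X=\sigma_2,\quad
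 Y=\pm i^{(p-3)/2}\sigma_3\cdots\sigma_p ,
$$
with real $a\in C_c^\infty(U)$ depending smoothly on the parameter. The matrices
$\sigma_1,X,Y$ are Hermitian, anticommute and have square $1$. It suffices to
replace these terms, one at a time, by terms of lower degree.

So let $V=V'-ia^2|df|^{-1}\sigma_1XY$ and put
\begin{align*}
 Z&=X\cos Nf+Y\sin Nf,& Z'&=-X\sin Nf+Y\cos Nf,\\
 V_N&=V'+\sqrt N\,aZ,& g_N&=1+iN^{-1/2}a|df|^{-1}\sigma_1Z' .
\end{align*}
Note that $ZZ'=XY$. Up to errors of norm $O(N^{-1/2})$ from $H^1$ to $L^2$,
$$
 \D g_N=\D-\sqrt N\,aZ,\qquad
 V_Ng_N=V'+\sqrt N\,aZ+ia^2|df|^{-1}Z\sigma_1Z' .
$$
Since $Z\sigma_1Z'=-\sigma_1XY$, the sum tends to $\D+V$. The new term
$\sqrt N aZ$ has degree at most $p-2$.
\end{proof}

Combined with the usual perturbation argument (compare \cite{An,Ma}), this
gives a convenient starting point for the gluing.

\begin{lm}[Preparing the background]\label{lm:min}
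Let $U\subset M$ be open and non-empty and let $\Lambda\subset\R$ be finite.
There are arbitrarily $C^1$-small one-forms $\alpha_0$, compactly supported in
$U$, such that $\D^+_{\alpha_0}$ is surjective and $\D_{\alpha_0}-\lambda$ is
invertible for all $\lambda\in\Lambda\setminus\{0\}$.
\end{lm}
\begin{proof}
We may assume that $U$ is a coordinate domain. Surjectivity is stable under
small perturbations, so we can treat one operator at a time. Call it $A$. It is
$\D^+$ or $\D-\lambda$, and its index is non-negative.

Choose a matrix potential $V$ with compact support in $U$ for which the cokernel
of $A+V$ has least dimension. Suppose that it is non-zero. We claim that some
matrix potential $W$ supported in $U$ has a non-zero matrix element between the
kernel and the cokernel. For odd $d$ take a non-zero cutoff function $W=\chi\ge0$.
For even $d$ take the block $W=\chi\,\xi^-(\xi^+,\cdot)$. Here $\xi^+$ and
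$\xi^-$ are non-zero elements of the kernel and the cokernel if $A=\D^+$. If
$A=\D-\lambda$ they are the two halves of an eigenspinor, both non-zero since
$\lambda\neq0$. In all cases the claim follows from (F1). By
Lemma~\ref{lm:schur}, $A+V+sW$ has a smaller cokernel for small $s\ne0$, a
contradiction.

Hence $A+V$ is surjective. By Lemma~\ref{lm:osc}, so is $A-\sigma(\alpha)$ for
some $\alpha$ supported in $U$. The holomorphic Fredholm family
$(A-s\sigma(\alpha))(A^*-s\sigma(\alpha)):H^2\to L^2$ is invertible at $s=1$,
and therefore outside a discrete set. We take $\alpha_0=s\alpha$ with a small
real $s$.
\end{proof}

\section{A field with a simple zero mode}\label{sec:one}

\begin{defi}[Non-degenerate pair]\label{def:nd}
Let $\zeta^-,\zeta^+$ be spinors at a point. They are assumed equal if $d$ is
odd, and of opposite chirality if $d$ is even. Define a one-form and a
three-form by
$$
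 w_1(v)=(\zeta^-,\sigma(v)\zeta^+),\qquad
 w_3(v_1,v_2,v_3)=(\zeta^-,\sigma(v_1)\sigma(v_2)\sigma(v_3)\zeta^+)
$$
for orthogonal $v_1,v_2,v_3$. The pair is {\it non-degenerate} if there is a unit
vector $e$ with $w_1(e)=0$ such that each of the forms $w_1$ and
$w_3(e,\cdot,\cdot)$
\begin{description}
\item{(i)} is non-zero, if $d$ is odd;
\item{(ii)} has linearly independent real and imaginary parts, if $d$ is even.
\end{description}
\end{defi}
For odd $d$ the form $w_1$ is real and $w_3$ is imaginary. Non-degeneracy is
preserved if the spinors are rescaled, or if one orthogonal map is applied to
both forms.

\begin{prop}[The building block]\label{prop:block}
For every $d\ge3$ there is a one-form $b$, compactly supported in the unit ball
$B_1\subset\R^d$, with the following properties. Each of the spaces
$\Ker\D_b^\pm$ is spanned by one non-zero spinor $\chi^\pm$, where
$\chi^+=\chi^-$ for odd $d$. The pair $\zeta^\pm=\int_{\R^d}\D\chi^\pm$ is
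non-degenerate.
\end{prop}

The statement does not depend on the sign of $\sigma$ or on the labeling of the
chiralities.

\begin{proof}
It suffices to find $\alpha$ on $\S^d$, vanishing near a point $p_\infty$, such
that $\Ker\D_\alpha^\pm=\C\xi^\pm$ and the pair $\xi^\pm(p_\infty)$ is
non-degenerate. Indeed, Prop.~\ref{prop:conf} and a dilation then give $b$ and
$\chi^\pm$. Since $\chi^\pm=G_0\D\chi^\pm$, we have
$s^{d-1}\chi^\pm(se_1)\to i|\S^{d-1}|^{-1}\sigma_1\zeta^\pm$ as $s\to\infty$.
Conjugation by $\sigma_1$ acts on vectors as an orthogonal map. So the forms of
$\zeta^\pm$ and those of $\xi^\pm(p_\infty)$ agree up to an isometry and a
positive factor.

\medskip
{\it Odd $d$.} In Theorem~\ref{thm:hopf} take
$\beta=(2n+1)(\omega-i\partial\db u)$, where the smooth real function $u$ is a
K\"ahler potential on some ball. Then $\Phi=d/2$, and the field vanishes near a
point $p_\infty$. After a change of gauge, so does the potential. The kernel is
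spanned by a nowhere vanishing form of degree $0$. For a unit spinor of degree
$0$ we have $w_1=-\nu$ and $w_3(e_1,e_2,e_0)=-i$, so we can take $e=e_1$.

\medskip
{\it Even $d$.} We first construct a matrix potential and then make it magnetic.
Note that $\D^+$ has index $0$ on $\S^d$.

{\it Step 1: a zero mode.} As in \cite{LY}, we choose the spinor first. Let
$L(s)$ be a smooth path of real $d\times d$ matrices of positive determinant,
with $L(s)=s^{-d}I$ for $s\ge1$ and
$L(s)=\diag(-1,-1,\frac2{d-2},\dots,\frac2{d-2})$ for small $s$. Put
$\psi(x)=\sigma(L(|x|)x)\zeta$, where $\zeta\neq0$ has negative chirality. Then
$\psi\in L^2$, and $\psi$ vanishes only at $0$. Moreover $\D\psi=0$ for
$|x|\ge1$, and also near $0$, because there $L$ is diagonal and traceless. Hence
$-|\psi|^{-2}(\D\psi)(\psi,\cdot)$ is a smooth compactly supported potential with
zero mode $\psi$. On $\S^d$ we obtain a potential $V$, compactly supported in an
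open cap $U$ with $\overline U\ne\S^d$, such that $T_0=\D^++V$ has a kernel of
dimension $k\ge1$.

{\it Step 2: reduction to $k=1$.} By (F1) we can choose, successively, points
$x_1,\dots,x_k\in U$ and spinors $\ell_j^\pm\in\Psi^\pm_{x_j}$ such that the
functionals $\xi\mapsto(\ell_j^\pm,\xi(x_j))$ are coordinates on $\Ker T_0$ and
on $\Ker T_0^*$, respectively. Consider the matrices, between these two spaces,
of all potentials supported in $U$. They form a complex linear space, which is
closed since it has finite dimension. Concentrating $\ell^-_j(\ell_j^+,\cdot)$
at $x_j$ shows that, in the dual bases, it contains all diagonal matrices.

Choose $W_1$ and $W_2$ with matrices $\diag(1,0,\dots,0)$ and
$\diag(0,1,\dots,1)$. In the notation of Lemma~\ref{lm:schur},
$$
 s^{-1}F\big(T_0+s(zW_1+W_2)\big)=\diag(z,1,\dots,1)+O(s),\qquad |z|\le1 .
$$
For small $s\neq0$ the rank is at least $k-1$, and by Rouch\'e's theorem the
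determinant has a zero. We may thus assume that $\Ker(\D^++V)=\C\xi^+$ and
$\Ker(\D^++V)^*=\C\xi^-$. By (F1) there is a point $p_\infty\notin\overline U$
with $\xi^\pm(p_\infty)\ne0$.

{\it Step 3: non-degeneracy.} Let $O$ be a ball around $p_\infty$ on which $V=0$
and $\xi^\pm\ne0$. Consider the smooth sections $\theta$ of $\Psi^+$ for which
$f=(\D^++V)\theta$ has compact support in $O\setminus\{p_\infty\}$ and is
pointwise orthogonal to $\xi^-$. Every such $f$ occurs, and $\theta=\xi^+$ is
allowed.

We claim that $\theta(p_\infty)$ can be arbitrary. If not, some $\ell\ne0$ is
orthogonal to all these values. In particular $\ell\perp\xi^+(p_\infty)$, so there
is a distribution $g$ with $(\D^++V)^*g=\ell\,\delta_{p_\infty}$. Then
$\int(g,f)=(\ell,\theta(p_\infty))=0$ for all $f$ as above, whence
$g(x)\in\C\xi^-(x)$ on $O\setminus\{p_\infty\}$. Letting $x\to p_\infty$ and using
(F2), we get $\sigma(v)\ell\in\C\xi^-(p_\infty)$ for all $v\in\R^d$. This is
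impossible, since $v\mapsto\sigma(v)\ell$ is injective and $d>2$.

For such a $\theta$ and small real $s$, put
$$
 \xi^+_s=\xi^++s\theta,\qquad V_s=V-s|\xi_s^+|^{-2}f\,(\xi^+_s,\cdot).
$$
Then $(\D^++V_s)\xi_s^+=0$ and $(\D^++V_s)^*\xi^-=0$. The kernel is still one
dimensional, and $V_s=0$ near $p_\infty$. So we can move $\xi^+(p_\infty)$ a
little in any direction while $\xi^-$ stays fixed. The same holds with the roles
exchanged.

Given a pair of spinors, let $w'=(w_1(e_1),w_1(e_2),w_1(e_3))$, and put
$$
 e=\re w'\times\im w'\in\R^3\subset\R^d,\qquad
 Q=\im\Big(\overline{w_3(e,e_4,e_1)}\,w_3(e,e_4,e_2)\Big).
$$
Then $Q$ is a real polynomial in the pair, and $Q\ne0$ implies non-degeneracy.
Take a unit spinor $\zeta_0^-$ of negative chirality with
$\sigma_1\sigma_2\zeta_0^-=-i\zeta_0^-$ and
$\sigma_3\sigma_4\zeta_0^-=\pm i\zeta_0^-$ for one of the signs, and let
$\zeta_0^+=\sigma_1\zeta_0^-$. For this pair $w'=(1,i,0)$, $e=e_3$ and $Q=1$. We
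move $\xi^+(p_\infty)$ slightly towards $\zeta_0^+$, so that
$Q(\zeta_0^-,\xi^+(p_\infty))\ne0$. Then we move $\xi^-(p_\infty)$ slightly
towards $\zeta_0^-$, so that $Q(\xi^-(p_\infty),\xi^+(p_\infty))\ne0$.

{\it Step 4: a magnetic potential.} Normalize $\xi^\pm$ in $L^2$ and choose $W$,
vanishing near $p_\infty$, with $\int(\xi^-,W\xi^+)=1$. Apply Lemma~\ref{lm:osc}
to the family $V+zW$, $|z|\le\rho$, with $\eta=\rho^2$. As the domain we take the
complement of a fixed small closed cap around $p_\infty$. With base point
$\D^++V$, Lemma~\ref{lm:schur} gives
$$
 F(\D^+_{\alpha_z}g_z)=z+O(\rho^2).
$$
For small $\rho$ this continuous function has winding number $1$ on $|z|=\rho$,
so it has a zero $z$.

For this $z$, the kernel and the cokernel of $\D^+_{\alpha_z}g_z$ are one
dimensional. They are spanned by spinors within $O(\rho)$ of $\xi^\pm$ in $L^2$.
On the cap we have $g_z=1$ and $\alpha_z=0$. By elliptic regularity, the values at
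$p_\infty$ of the zero modes of $\D^\pm_{\alpha_z}$ are within $O(\rho)$ of
$\xi^\pm(p_\infty)$. Hence $Q\neq0$ for them if $\rho$ is small.
\end{proof}

\section{Dirac operators with prescribed multiplicities}\label{sec:main}

\subsection{The main result}

\begin{thm}[Prescribed multiplicities]\label{thm:main}
For every $d\ge3$ there is a constant $C_d$ with the following property. Let
$\D$ be any $Spin^c$ Dirac operator on a closed connected Riemannian
$d$-manifold $M$. Let $U\subset M$ be open and non-empty, let $\eta>0$, and let
$\mu:\Lambda\to\{0,1,2,\dots\}$ be a function on a finite set $\Lambda\subset\R$.
If $d$ is even, assume that $\Lambda\subset[0,\infty)$ and, in case
$0\in\Lambda$, that $\mu(0)-|\mathrm{ind}\,\D^+|$ is even and non-negative.

Then there is a smooth real one-form $\alpha$, compactly supported in $U$, such
that
$$
 \dim\Ker(\D_\alpha-\lambda)=\mu(\lambda)\quad\mbox{for all }\lambda\in\Lambda,
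 \qquad \E(\alpha)\le C_d\sum_{\lambda\in\Lambda}\mu(\lambda)+\eta .
$$
\end{thm}

\begin{thm}[Zero modes on $\R^d$]\label{thm:Rd}
Let $d\ge3$, $k\ge0$ and $\eta>0$, and let $U\subset\R^d$ be open and non-empty.
There is a smooth real one-form $\alpha$, compactly supported in $U$, with
$\E(\alpha)\le C_dk+\eta$, such that $\Ker\D_\alpha$ has dimension $k$ if $d$ is
odd and $2k$ if $d$ is even.
\end{thm}

\begin{remark}[The hypotheses are necessary]
The conditions for even $d$ are forced by (\ref{eq:index}) and by the symmetry of
the spectrum. By Prop.~\ref{prop:conf}, the kernel on $\R^{2n}$ also has even
dimension for compactly supported $\alpha$. Theorem~\ref{thm:main} fails for
$d=2$, since on $\S^2$ the Aharonov--Casher theorem \cite[Theorem 8.3]{ES} fixes
the dimension of the kernel. Nor can one prescribe the whole spectrum in an
arbitrarily long interval. By Vafa and Witten \cite{VW}, on a fixed Riemannian
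spin manifold the distance from $0$ to the spectrum is bounded independently of
the connection.
\end{remark}

\begin{remark}[The order of $\E$ is optimal]
By the Lichnerowicz formula, every $\psi\in\Ker(\D_\alpha-\lambda)$ satisfies
$$
 \int|(\nabla-i\alpha)\psi|^2+|\psi|^2\le C\int(1+|d\alpha|)|\psi|^2 .
$$
The Cwikel--Lieb--Rozenblum bound holds with a constant independent of $\alpha$,
by the diamagnetic inequality (see \cite{Fr}, and \cite{BE} for $\R^3$). It gives
$\dim\Ker(\D_\alpha-\lambda)\le C'(1+\int|d\alpha|^{d/2})$, with $C'$ independent
of $\alpha$. For comparison, the fields of \cite{ES} that give a kernel of
dimension $k$ have $|\Phi|=k+\frac12$, so that
$\int|d\alpha|^{3/2}\ge ck^{3/2}$. We do not determine the best value of $C_d$.
\end{remark}

We prove both theorems with $C_d=\E(b)$, where $b$ is the one-form of
Prop.~\ref{prop:block}.

\subsection{Zero modes on a line}

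Fix $k\ge1$. Let $\MM$ be the real vector space of Hermitian $k\times k$ matrices
if $d$ is odd, and of all complex $k\times k$ matrices if $d$ is even. For
$H\in\MM$ put
$$
 \widehat H=H\quad(d\mbox{ odd}),\qquad
 \widehat H=\begin{pmatrix}0&H^*\\H&0\end{pmatrix}\quad(d\mbox{ even}).
$$
Take $b,\chi^\pm,\zeta^\pm$ from Prop.~\ref{prop:block}, with
$\|\chi^\pm\|_2=1$, and take $e$ from Definition~\ref{def:nd}. Let $p_j=je$ for
$j=1,\dots,k$. Since $w_1(e)=0$,
\begin{equation}\label{eq:line}
 (\zeta^-,G_0(p_j-p_l)\zeta^+)=0,\qquad j\ne l .
\end{equation}
Let $O$ and $B$ be the balls around $0\in\R^d$ of radii $\frac12$ and $k+1$.

\begin{lm}[Control of the interaction]\label{lm:onto}
The map $a\mapsto\mathcal L(a)$, where
$$
 \mathcal L(a)_{jl}=\int\big(G_0(x-p_j)\zeta^-,\,\sigma(a(x))\,G_0(x-p_l)\zeta^+\big)\,dx ,
$$
takes the smooth real one-forms with compact support in $O$ onto $\MM$.
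\end{lm}
\begin{proof}
Let $c\in\MM$ satisfy $\re\sum c_{jl}\mathcal L(a)_{jl}=0$ for all $a$. We must
show that $c=0$. For all $v\in\R^d$ and $x\in O$ we have
$$
 \re\sum_{j,l} c_{jl}\big(G_0(x-p_j)\zeta^-,\sigma(v)G_0(x-p_l)\zeta^+\big)=0 .
$$
By analyticity this holds for all $x\ne p_1,\dots,p_k$. Let $e,f,v$ be
orthonormal. Put $x=(\re z)e+(\im z)f$ and $g_j=(z-j)/|z-j|^d$. As $\sigma(v)$
anticommutes with $\sigma(x-p_j)$, the identity becomes
\begin{equation}\label{eq:rel}
 \sum_{j,l}\Big[\re\big(c_{jl}w_1(v)\big)\re(\bar g_jg_l)
 +\re\big(c_{jl}w_3(v,e,f)\big)\im(\bar g_jg_l)\Big]=0 .
\end{equation}

The $k^2$ functions $\bar g_jg_l$ are linearly independent over $\C$. Indeed,
suppose that $\sum\gamma_{jl}\bar g_jg_l=0$. Letting $z\to j$ gives
$\gamma_{jj}=0$. A holomorphic function of $(z,z')$ that vanishes on an open part
of $\{z'=\bar z\}$ is zero. Hence, with principal branches,
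$$
 \sum_{j\ne l}\gamma_{jl}(z-j)^{-d/2}(z-l)^{1-d/2}(z'-j)^{1-d/2}(z'-l)^{-d/2}=0
$$
for all $z,z'\in\C\setminus(-\infty,k]$. Fix $j\neq l$, multiply by
$(z-j)^{d/2}(z'-l)^{d/2}$, and let $z\to j$ and $z'\to l$ from the upper half
plane. Only a non-zero multiple of $\gamma_{jl}$ survives, so $\gamma_{jl}=0$.

Now let $f$ and $v$ vary in (\ref{eq:rel}), and recall that $w_1(e)=0$. We obtain
$$
 \re\big((c_{jl}+c_{lj})w_1\big)=0,\qquad
 \re\big((c_{jl}-c_{lj})w_3(e,\cdot,\cdot)\big)=0 .
$$
For even $d$, non-degeneracy gives $c_{jl}\pm c_{lj}=0$. For odd $d$ the matrix
$c$ is Hermitian, so both products are real, and the conclusion is the same.
\end{proof}

We fix a linear map $t\mapsto a_t$ on $\MM$ with $\mathcal L(a_t)=-t$. For
$0<\eps<\frac14$ we put
$$
 b_\eps(x)=\sum_{j=1}^k\eps^{-1}b\big((x-p_j)/\eps\big).
$$
The supports are disjoint and $\E$ is scale invariant, so
\begin{equation}\label{eq:size}
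 \E(a_t+b_\eps)=\E(a_t)+kC_d .
\end{equation}

\subsection{Reduction to a matrix problem}

\begin{prop}[Matrix model]\label{prop:model}
Assume that $\D^+$ is surjective on $M$ and that $\D-\lambda$ is invertible for
$\lambda\in\Lambda\setminus\{0\}$. Let $K,\eta>0$. For $H\in\MM$ with $\|H\|\le K$
there are
\begin{itemize}
\item one-forms $\alpha_H$, compactly supported in $U$, with
$\E(\alpha_H)\le C_dk+\eta$,
\item Hermitian matrices $E_\lambda(H)$ of norm at most $\eta$,
\item linear maps $Y(H):\C^r\to\C^k$,
\end{itemize}
all continuous in $H$, such that
\begin{align}
 \dim\Ker(\D_{\alpha_H}-\lambda)&=\dim\Ker\big(\widehat H-\lambda+E_\lambda(H)\big),
 \qquad\lambda\in\Lambda\setminus\{0\},\label{eq:modela}\\
 \dim\Ker\D^+_{\alpha_H}&=\dim\{(c,\kappa)\in\C^k\times\C^r: Hc=Y(H)\kappa\}.
 \label{eq:modelb}
\end{align}
\end{prop}
\begin{proof}
We use $t$ in a ball $\|t\|\le\tau$, the scale $\eps$, and a further scale
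$\delta$. The numbers $\tau,\eps,\delta$ are chosen small in this order. All
estimates are uniform in $t$.

{\it Step 1: rescaling.} Near a point of $U$ choose coordinates and an
orthonormal coframe with $e^j=dx^j$ at $x=0$. Trivialize $\Psi$ unitarily so that
the $\sigma_j$ are constant, and use these matrices on $\R^d$. Let $\varrho\,dx$
be the volume element. Define an isometry $I_\delta:L^2(B)\to L^2(M)$ and, for
$a=\sum a_jdx^j$ supported in $B$, a one-form $a^\delta$ on $M$ by
$$
 (I_\delta u)(x)=\delta^{-d/2}\varrho(x)^{-1/2}u(x/\delta),\qquad
 a^\delta=\delta^{-1}\sum_j a_j(x/\delta)e^j .
$$
Then $\sigma(a^\delta)=\delta^{-1}I_\delta\sigma(a)I_\delta^*$, and
$\E(a^\delta)\to\E(a)$ as $\delta\to0$. Our potential will be
$$
 \alpha=(a_t+b_\eps)^\delta .
$$
By (\ref{eq:size}) it has the required size if $\tau$ and $\delta$ are small.

Let $G^\lambda=(\D-\lambda)^{-1}$ for $\lambda\in\Lambda\setminus\{0\}$. Let $\Pi$
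be the projection onto $\Ker\D$, and let $G^0$ be the inverse of $\D$ on the
orthogonal complement, extended by zero. On sections of $\Psi^-$ it is a right
inverse of $\D^+$. Put $G^\lambda_\delta=\delta^{-1}I_\delta^*G^\lambda I_\delta$.
We have $G^\lambda-G^0=\lambda G^0G^\lambda-\lambda^{-1}\Pi$. So (F2) and the
Schur test give
\begin{equation}\label{eq:blow}
 G^0_\delta\to G_0,\qquad \delta^{-1}(G^\lambda_\delta-G^0_\delta)\to\lambda\Gamma
 \qquad(\delta\to0)
\end{equation}
in operator norm on $L^2(B)$.

For small $\tau$ and $\delta$ we have $\|\sigma(a_t)G^\lambda_\delta\|\le\frac12$.
Then the Neumann series for
$G^{\lambda,t}=G^\lambda(1-\sigma(a_t^\delta)G^\lambda)^{-1}$ converges to a
self-adjoint operator. For $\lambda\ne0$ it is the inverse of
$\D_{a_t^\delta}-\lambda$. For $\lambda=0$ it gives a right inverse of
$\D^+_{a_t^\delta}$, whose kernel is parametrized by
$$
 \kappa_t=\kappa+G^{0,t}\sigma(a_t^\delta)\kappa,\qquad
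 \kappa\in\Ker\D^+\cong\C^r .
$$
The rescaled operator $\delta^{-1}I_\delta^*G^{\lambda,t}I_\delta$ equals
$G^{\lambda,t}_\delta=G^\lambda_\delta(1-\sigma(a_t)G^\lambda_\delta)^{-1}$, and
$$
 G^{\lambda,t}_\delta-G^{0,t}_\delta=(1-G^\lambda_\delta\sigma(a_t))^{-1}
 (G^\lambda_\delta-G^0_\delta)(1-\sigma(a_t)G^0_\delta)^{-1}.
$$
Put $N_t=(1-\sigma(a_t)G_0)^{-1}\sigma(a_t)G_0$. By (\ref{eq:blow}),
\begin{equation}\label{eq:blowt}
 G^{0,t}_\delta\to G_0+G_0N_t,\qquad
 \delta^{-1}(G^{\lambda,t}_\delta-G^{0,t}_\delta)\to\lambda\Gamma_t,
\end{equation}
where $\Gamma_t=(1+N_t^*)\Gamma(1+N_t)$. The first limit holds in $C^1$ with
respect to $t$.

For $y$ near $p_l$, the kernel $N_t(\cdot,y)$ belongs to $L^2(O)$ and is smooth
in $(t,y)$. Therefore the kernel $h_t(x,y)$ of $G_0N_t$ and the kernel of
$\Gamma_t-\Gamma$ are smooth in $(t,x,y)$ for $(x,y)$ near any $(p_j,p_l)$. Since
$G_0N_t=G_0\sigma(a_t)G_0+O(\|t\|^2)$ and $G_0(-x)=G_0(x)^*$, the smooth function
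\begin{equation}\label{eq:theta}
 \Theta(t)_{jl}=-(\zeta^-,h_t(p_j,p_l)\zeta^+)
 \quad\mbox{satisfies}\quad\Theta(t)=t+O(\|t\|^2).
\end{equation}

{\it Step 2: the Birman--Schwinger operator.} Write $\sigma(b)=mJm$, with
$m=|b|^{-1/2}\sigma(b)$ and $J=\sigma(b)/|b|$. Where $b=0$ we put $m=0$ and
$J=\sigma_1$. Define $R_\eps:L^2(B_1)^k\to L^2(B)$ by
$$
 (R_\eps u)(x)=\eps^{-(d+1)/2}\sum_j(mu_j)\big((x-p_j)/\eps\big).
$$
Then $\sigma(b_\eps^\delta)=RJR^*$ with $R=\delta^{-1/2}I_\delta R_\eps$. If an
operator $S$ has the kernel $S(x,y)$, the $(j,l)$ block of $R_\eps^*SR_\eps$ has
the kernel
\begin{equation}\label{eq:block}
 \eps^{d-1}m(x)S(p_j+\eps x,p_l+\eps y)m(y).
\end{equation}

Let $A$ be an operator with a right inverse $G$. The formulas $u=JR^*\psi$ and
$\psi=\kappa+GRu$ give a bijection between the solutions of $(A-RJR^*)\psi=0$
and the pairs $(u,\kappa)$ with
\begin{equation}\label{eq:BS}
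 \kappa\in\Ker A,\qquad (J-R^*GR)u=R^*\kappa .
\end{equation}
We therefore study the self-adjoint operators
$$
 T^\lambda(t)=J-R_\eps^*G^{\lambda,t}_\delta R_\eps .
$$

Let $T_0$ be the direct sum of $k$ copies of the Fredholm operator $J-mG_0m$. By
(\ref{eq:BS}) on $\R^d$, the kernel of $T_0$ is spanned by the copies $u_j^\pm$
of $u^\pm=Jm\chi^\pm$. (For odd $d$ the two signs give the same vector.) Since
$mu^\pm=\D\chi^\pm$,
\begin{equation}\label{eq:moments}
 \int mu^\pm=\zeta^\pm,\qquad (mu^\pm,\Gamma mu^\pm)_{L^2}=\|\chi^\pm\|_2^2=1 .
\end{equation}
We apply Lemma~\ref{lm:schur} with base point $T_0$, and we identify $F(T)$ with
the matrix of its sesquilinear form in this basis. For even $d$ the operator
$T^0(t)$ is odd. In both cases, therefore, $F(T^0(t))=\widehat{X(t)}$ with
$X(t)\in\MM$.

{\it Step 3: energy zero.} In the limit $\delta\to0$, (\ref{eq:blowt}) and
(\ref{eq:block}) show that the $(j,l)$ block of $T^0(t)-T_0$ has the kernel
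$$
 -\eps^{d-1}m(x)\Big[h_t(p_j+\eps x,p_l+\eps y)
 +{\bf 1}_{j\ne l}\,G_0(p_j-p_l+\eps x-\eps y)\Big]m(y).
$$
It is $O(\eps^{d-1})$, together with its $t$-derivative. By (\ref{eq:line}),
(\ref{eq:moments}) and Lemma~\ref{lm:schur},
\begin{equation}\label{eq:X}
 \eps^{1-d}X(t)=\Theta(t)+O(\eps)+o(1)\quad\mbox{in }C^1(\|t\|\le\tau).
\end{equation}
Here and below, $o(1)$ tends to zero as $\delta\to0$ with $\eps$ fixed.

By (\ref{eq:theta}) we can arrange that the left side of (\ref{eq:X}) has
derivative within $\frac12$ of the identity, and norm at most $\tau/4$ at $t=0$.
By the contraction principle it then has a continuous right inverse on the ball
of radius $\tau/4$. If $\delta\eps^{2-d}K\le\tau/4$, we obtain a continuous map
$H\mapsto t(H)$ with
$$
 X(t(H))=\delta\eps H .
$$
Let $\alpha_H$ be the potential with $t=t(H)$. Apply (\ref{eq:BS}) to
$A=\D^+_{a_t^\delta}$. By Lemma~\ref{lm:schur}, the equation
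$T^0(t)u=R^*\kappa_t$ reduces to $X(t)c=Y'(t)\kappa$. Here $c$ consists of the
coefficients of the $u_j^+$, and the linear map $Y'(t)$ is continuous in $t$.
Division by $\delta\eps$ gives (\ref{eq:modelb}).

{\it Step 4: other energies.} The kernel $\Gamma$ is homogeneous of degree $2-d$.
So (\ref{eq:blowt}) and (\ref{eq:block}) give
$$
 T^\lambda(t)-T^0(t)=-\delta\eps\lambda
 \Big(\bigoplus_{j=1}^k m\Gamma m+O(\eps^{d-2})+o(1)\Big).
$$
By (\ref{eq:moments}), the form of $\bigoplus m\Gamma m$ on $\Ker T_0$ has the
identity matrix. On the segment from $T^0(t)$ to $T^\lambda(t)$, the derivative
of $F$ differs from the compression to $\Ker T_0$ by $O(\eps^{d-1})+o(1)$. Hence
$$
 F\big(T^\lambda(t(H))\big)=\delta\eps\big(\widehat H-\lambda+E_\lambda(H)\big),
 \qquad E_\lambda(H)=O(\eps^{d-2})+o(1).
$$
The matrix $E_\lambda(H)$ is Hermitian and continuous in $H$. It is as small as
we please, because $d\ge3$. Now (\ref{eq:BS}) with $A=\D_{a_t^\delta}-\lambda$
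gives (\ref{eq:modela}).
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:Rd}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lm:min} we may assume the hypotheses of Prop.~\ref{prop:model}.
Indeed, by the triangle inequality the form $\alpha_0$ changes the bound on $\E$
arbitrarily little.

Put $k_\lambda=\mu(\lambda)$, except that $k_0=(\mu(0)+r)/2$ for even $d$. Then
$k_0\ge r$ and $k:=\sum k_\lambda\le\sum\mu(\lambda)$. If $k=0$ we are done.
Otherwise write $\C^k=\bigoplus_\lambda\C^{k_\lambda}$. If $0\notin\Lambda$,
everything below that refers to the block $\lambda=0$ is to be omitted.

Let $\rho>0$ be small, depending only on $\Lambda$ and the $k_\lambda$. Apply
Prop.~\ref{prop:model} with $K=1+\max|\lambda|$ and with $\eta$ replaced by
$\min(\eta,\rho^2)$. Let $\mathcal Z$ be the space of tuples
$Z=(Z_\lambda)_{\lambda\ne0}$ of Hermitian $k_\lambda\times k_\lambda$ matrices.
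Let $\mathrm{Gr}$ be the Grassmannian of $r$-dimensional subspaces
$W\subset\C^{k_0}$, and let $P_W$ be the orthogonal projection onto $W$. On the
compact manifold $\mathcal N=\{Z:|Z|\le\rho\}\times\mathrm{Gr}$ we consider
$$
 H(Z,W)=\rho^2P_W\oplus\bigoplus_{\lambda\ne0}(\lambda+Z_\lambda).
$$

Let $H_0=\bigoplus_\lambda\lambda I_{k_\lambda}$ and fix
$\lambda\in\Lambda\setminus\{0\}$. The kernel of $\widehat H_0-\lambda$ is
$\C^{k_\lambda}$ for odd $d$. For even $d$ it is
$\{(c,c):c\in\C^{k_\lambda}\}$, since $\Lambda\subset[0,\infty)$.
Lemma~\ref{lm:schur}, with this base point, reduces
$\widehat H-\lambda+E_\lambda(H)$ to a Hermitian $k_\lambda\times k_\lambda$
matrix
$$
 F_\lambda(Z,W)=Z_\lambda+O(\rho^2),
$$
which is continuous on $\mathcal N$. The implied constant depends only on
$\Lambda$ and the $k_\lambda$.

Let $Y_0(Z,W):\C^r\to\C^{k_0}$ be the component of $Y(H(Z,W))$ in the block
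$\lambda=0$. Fix a linear injection $\iota:\C^r\to\C^{k_0}$. Consider the vector
bundle over $\mathcal N$ with fiber $\mathcal Z\oplus\mathrm{Hom}(\C^r,W^\perp)$.
Its real rank equals $\dim\mathcal N$. It has the continuous sections
$$
 s_1=\big((F_\lambda)_{\lambda\neq0},\,(1-P_W)Y_0\big),\qquad
 s_0=\big(Z,\,(1-P_W)\iota\big).
$$
For small $\rho$, the linear homotopy between them has no zero on the boundary
$|Z|=\rho$. The section $s_0$ has exactly one zero, at $Z=0$ and
$W=\iota(\C^r)$, and this zero is transversal. By the homotopy invariance of the
number of zeros modulo $2$, the section $s_1$ has a zero $(Z,W)$. Note that no
bound on $Y_0$ is needed here.

Let $\alpha=\alpha_{H(Z,W)}$. Since $F_\lambda=0$, (\ref{eq:modela}) gives
$\dim\Ker(\D_\alpha-\lambda)=\mu(\lambda)$ for $\lambda\ne0$. The blocks
$\lambda+Z_\lambda$ are invertible. So by (\ref{eq:modelb}),
$\dim\Ker\D_\alpha^+$ is the dimension of the kernel of
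$$
 \C^{k_0}\times\C^r\ni(c,\kappa)\mapsto\rho^2P_Wc-Y_0\kappa .
$$
Since $(1-P_W)Y_0=0$, the range of this map is exactly $W$. Its kernel therefore
has dimension $k_0$. By the choice of $k_0$, and by (\ref{eq:index}) for even $d$,
we get $\dim\Ker\D_\alpha=\mu(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
For $k=0$ take $\alpha=0$. Otherwise take $\alpha=a_t+b_\eps$. For small $t$ the
operator $\D_{a_t}$ on $\R^d$ is injective, and $G_0(1+N_t)$ is a right inverse
of it on $L^2(B)$. So Steps 2 and 3 in the proof of Prop.~\ref{prop:model} apply,
with $R=R_\eps$ and with $G^{0,t}_\delta$ replaced by its limit. They give a $t$
with $X(t)=0$. Then $\dim\Ker\D_\alpha=\dim\Ker T_0$, which is $k$ for odd $d$
and $2k$ for even $d$. The bound on $\E$ is (\ref{eq:size}). A dilation and a
translation move the support into $U$.
\end{proof}

\appendix
\section{Appendix: The Schur complement}

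We record the standard finite dimensional reduction in the form used above.

\begin{lm}[Schur complement]\label{lm:schur}
Let $T_0$ be a bounded Fredholm operator between Hilbert spaces. Let $K_0$ be its
kernel, $C_0$ the orthogonal complement of its range, and $P$ the orthogonal
projection onto $C_0$. For $T$ near $T_0$ there are linear maps $F(T):K_0\to C_0$
and $P(T)$, the latter with values in $C_0$, which are holomorphic in $T$ and have
the following properties.
\begin{description}
\item{(i)} $F(T)=P(T-T_0)|_{K_0}+O(\|T-T_0\|^2)$.
\item{(ii)} Orthogonal projection onto $K_0$ is a bijection from the solutions of
$Tu=f$ to the solutions of $F(T)u_0=P(T)f$. In particular, the kernels of $T$ and
$F(T)$ have equal dimension, and so do the cokernels. Unit vectors in $\Ker T$
and $\Ker T^*$ lie within $O(\|T-T_0\|)$ of $K_0$ and $C_0$, respectively.
\item{(iii)} If $T_0$ and $T$ are self-adjoint, then so is $F(T)$. If they are odd
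with respect to a grading, then so is $F(T)$.
\end{description}
\end{lm}
\begin{proof}
Write $T$ as a block matrix $(T_{ab})_{a,b=1,2}$ from $K_0\oplus K_0^\perp$ to
$C_0\oplus C_0^\perp$. The block $T_{22}$ is invertible, and the other blocks are
$O(\|T-T_0\|)$. For $u=u_0+u_1$, the second row of $Tu=f$ reads
$u_1=T_{22}^{-1}((1-P)f-T_{21}u_0)$. Inserting this in the first row gives
$$
 F(T)=T_{11}-T_{12}T_{22}^{-1}T_{21},\qquad P(T)=P-T_{12}T_{22}^{-1}(1-P).
$$
All the statements follow from these formulas and the corresponding ones for
$T^*$.
\end{proof}

\begin{thebibliography}{AMN}
\bibitem[AMN]{AMN} C. Adam, B. Muratori and C. Nash, Degeneracy of zero modes of
the Dirac operator in three dimensions, Phys. Lett. B {\bf 485} (2000), 314--318.
\bibitem[AB]{AB} B. Ammann and C. B\"ar, The Dirac operator on nilmanifolds and
collapsing circle bundles, Ann. Global Anal. Geom. {\bf 16} (1998), 221--253.
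\bibitem[An]{An} N. Anghel, Generic vanishing for harmonic spinors of twisted
Dirac operators, Proc. Amer. Math. Soc. {\bf 124} (1996), 3555--3561.
\bibitem[Ar]{Ar} N. Aronszajn, A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order,
J. Math. Pures Appl. {\bf 36} (1957), 235--249.
\bibitem[BE]{BE} A. A. Balinsky and W. D. Evans, On the zero modes of Pauli
operators, J. Funct. Anal. {\bf 179} (2001), 120--135.
\bibitem[B]{B} C. B\"ar, Metrics with harmonic spinors, Geom. Funct. Anal.
{\bf 6} (1996), 899--942.
\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une
partie finie du spectre est donn\'ee, Ann. Sci. \'Ecole Norm. Sup. {\bf 20}
(1987), 599--615.
\bibitem[Da]{Da} M. Dahl, Prescribing eigenvalues of the Dirac operator,
Manuscripta Math. {\bf 118} (2005), 191--199.
\bibitem[DM]{DM} G. V. Dunne and H. Min, Abelian zero modes in odd dimensions,
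Phys. Rev. D {\bf 78} (2008), 067701.
\bibitem[E1]{E1} D. M. Elton, The local structure of zero mode producing magnetic
potentials, Commun. Math. Phys. {\bf 229} (2002), 121--139.
\bibitem[E2]{E2} D. M. Elton, Asymptotics for Erd\H os--Solovej zero modes in
strong fields, arXiv:1505.06019.
\bibitem[ES]{ES} L. Erd\H os and J. P. Solovej, The kernel of Dirac operators on
$\S^3$ and $\R^3$, Rev. Math. Phys. {\bf 13} (2001), 1247--1280.
\bibitem[Fr]{Fr} R. L. Frank, Cwikel's theorem and the CLR inequality,
J. Spectr. Theory {\bf 4} (2014), 1--21.
\bibitem[FL]{FL} R. L. Frank and M. Loss, Which magnetic fields support a zero
mode?, J. Reine Angew. Math. {\bf 788} (2022), 1--36.
\bibitem[H]{H} N. Hitchin, Harmonic spinors, Adv. Math. {\bf 14} (1974), 1--55.
\bibitem[LY]{LY} M. Loss and H.-T. Yau, Stability of Coulomb systems with magnetic
fields III, Commun. Math. Phys. {\bf 104} (1986), 283--290.
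\bibitem[Ma]{Ma} S. Maier, Generic metrics and connections on Spin- and
Spin$^c$-manifolds, Commun. Math. Phys. {\bf 188} (1997), 407--437.
\bibitem[PSS]{PSS} F. Portmann, J. Sok and J. P. Solovej, Analysis of zero modes
for Dirac operators with magnetic links, arXiv:1705.02959.
\bibitem[Sa]{Sa} N. Savale, Asymptotics of the eta invariant, Commun. Math. Phys.
{\bf 332} (2014), 847--884.
\bibitem[Tau]{Tau} C. H. Taubes, Self-dual connections on 4-manifolds with
indefinite intersection matrix, J. Differential Geom. {\bf 19} (1984), 517--560.
\bibitem[Tay]{Tay} M. E. Taylor, {\it Partial Differential Equations II},
Springer, 1996.
\bibitem[VW]{VW} C. Vafa and E. Witten, Eigenvalue inequalities for fermions in
gauge theories, Commun. Math. Phys. {\bf 95} (1984), 257--276.
\bibitem[WZ]{WZ} G. Wang and M. Zhang, The sharp curl-Sobolev inequality,
arXiv:2607.23827.
\end{thebibliography}

\end{document}
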